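\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\numberwithin{equation}{section}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{defnotation}[thm]{Definition-Notation}
\newtheorem{convention}[thm]{Convention}
\newtheorem{fact}[thm]{Fact}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{problem}[thm]{Problems}

\title[Syzygies and PBW bases of Veronese subalgebras]{Syzygies and PBW bases of Veronese subalgebras of Yang-Baxter algebras}
\author{Claude}
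\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\cA=\cA(\kk,X,r)$ be the Yang-Baxter algebra of a nondegenerate involutive set-theoretic solution of order $n$. We prove that the minimal free resolution of the classical Veronese embedding, with a twisted module structure, resolves the $d$-Veronese subalgebra $\cA^{(d)}$ over the algebra of the $d$-Veronese solution. Thus all graded Betti numbers are the classical ones. We show that for every solution and every $d\geq n$ the monomials of length $d$, suitably enumerated, are PBW generators of $\cA^{(d)}$, and that the bound $d\geq n$ is optimal for every $n$. No bound independent of $n$ exists even if linear changes of generators are allowed: for each $D$ we construct a solution such that none of $\cA^{(1)},\dots,\cA^{(D)}$ is a PBW algebra, for any choice of generators and over any field.
\end{abstract}
\maketitle

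\section{Introduction}

Set-theoretic solutions of the Yang-Baxter equation (YBE) are maps $r:X\times X\to X\times X$ satisfying
\[r^{12}r^{23}r^{12}=r^{23}r^{12}r^{23}\]
on $X^3$. Their study goes back to a question of Drinfeld \cite{D}. Throughout, a \emph{solution} is finite, nondegenerate and involutive. A solution $(X,r)$ of order $n$ defines a quadratic algebra $\cA=\cA(\kk,X,r)$ over any field $\kk$, its \emph{Yang-Baxter algebra}. Gateva-Ivanova and Van den Bergh \cite{GIVB} showed that $\cA$ is a Koszul Noetherian domain with the Hilbert series of a polynomial ring in $n$ variables. One may therefore ask how much of the geometry of projective space survives for $\cA$.

For the Veronese embedding this question was taken up by Gateva-Ivanova \cite{GI22}, following the work \cite{AGG} on quantum projective spaces. She presented the $d$-Veronese subalgebra $\cA^{(d)}=\bigoplus_m\cA_{md}$ by generators and relations, constructed a solution $(Y,r_Y)$ on the monomials of length $d$ and a surjection $v_{n,d}:\cA_Y\to\cA^{(d)}$ from its Yang-Baxter algebra, and found a minimal set of quadratic generators of the kernel \cite[Theorems 4.12, 5.4]{GI22}. She also proved that some enumeration of $X$ is a set of PBW generators of $\cA$ exactly when the solution is square-free, and that in this case every $\cA^{(d)}$ is PBW \cite[Theorem 3.8, Corollary 6.3]{GI22}. In the one example of \cite{GI22} which is not square-free, $\cA^{(2)}$ is nevertheless PBW. Segre maps were treated in \cite{GI23}, and Veronese subalgebras for idempotent braided sets in \cite{GIM24}. More recently Yu and Zhang \cite{YZ} showed that the algebras of distributive solutions are Zhang twists of polynomial rings, and Crawford \cite{Cr} described explicitly the Koszul resolution of $\kk$ over $\cA$.

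Much more is known in the commutative case. The higher syzygies of Veronese embeddings are linear in a large range \cite{BCR,OP}, and by Eisenbud, Reeves and Totaro \cite{ERT} all high Veronese subalgebras of a standard graded commutative algebra over an infinite field have quadratic Gr\"obner bases. This suggests the following problems.

\begin{problem}\label{problems}
Let $\cA$ be the Yang-Baxter algebra of an arbitrary solution of order $n$.
\begin{enumerate}
\item Determine all syzygies of the Veronese morphism $v_{n,d}$.
\item For which $d$ is it always possible to enumerate the monomials of length $d$ so that they are PBW generators of $\cA^{(d)}$?
\item Does every $\cA^{(d)}$ become PBW after a linear change of generators?
\end{enumerate}
\end{problem}

Our main results are Theorems \ref{thm:syz}, \ref{thm:pbw}, \ref{thm:sharp} and \ref{thm:linear}. Theorem \ref{thm:syz} reduces (1) completely to the commutative case: for all solutions, all $d$ and all fields, \emph{the minimal free resolution of $\cA^{(d)}$ over $\cA_Y$ is the classical one with a twisted action}. The kernel theorem of \cite{GI22} corresponds to its first step. The answer to (2) is: \emph{if and only if $d\geq n$}, see Theorem \ref{thm:sharp}. The positive half follows from the finer Theorem \ref{thm:pbw}, in which $n$ is replaced by an invariant that is at most the order of the largest indecomposable subsolution. This invariant is $1$ for square-free solutions, so the theorem includes the PBW property found in \cite{GI22}. The answer to (3) is \emph{negative for every $d$ and every field}, see Theorem \ref{thm:linear}.

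Section \ref{sec:pre} fixes notation. Section \ref{sec:syz} constructs the resolution, by a method which applies to Segre maps as well. In Section \ref{sec:pbw} we construct PBW bases. In Section \ref{sec:sharp} we find an obstruction to their existence and use it to settle the case of permutation solutions. Section \ref{sec:linear} deals with arbitrary linear generators. The examples in Section \ref{sec:ex} illustrate the results and show their limits. In particular, involutivity cannot be omitted from Theorem \ref{thm:pbw}.

\section{Preliminaries}\label{sec:pre}

\subsection{PBW algebras}
Let $B$ be a connected graded algebra generated by $B_1$, and let $z_1<\dots<z_N$ be an ordered basis of $B_1$. Words of equal length in the $z_i$ are compared lexicographically. A word is \emph{normal} if its value in $B$ is not a linear combination of values of smaller words of the same length. The normal words form a basis of $B$, and subwords of normal words are normal. The $z_i$ are \emph{PBW generators} if every word whose subwords of length two are normal is itself normal. Equivalently, the ideal of relations has a quadratic Gr\"obner basis for the degree-lexicographic order. The algebra $B$ is \emph{PBW} if some ordered basis of $B_1$ is a set of PBW generators, see \cite[Chapter 4]{PP}.

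\subsection{Solutions and their Yang-Baxter monoids}
Write $r(x,y)=({}^xy,x^y)$ and $\lambda_x(y)={}^xy$. Nondegeneracy means that all maps $y\mapsto{}^xy$ and $y\mapsto y^x$ are bijective, and involutivity means $r^2=\id$. A solution is \emph{square-free} if $r(x,x)=(x,x)$ for all $x$, and \emph{indecomposable} if the $\lambda_x$ generate a transitive group.

\begin{fact}[Rump \cite{Rump}]\label{fact:rump}
(1) Permutations $\lambda_x$, $x\in X$, of a finite set $X$ come from a solution if and only if the operation $x\cdot y=\lambda_x^{-1}(y)$ satisfies
\begin{equation}\label{eq:cycle}
(x\cdot y)\cdot(x\cdot z)=(y\cdot x)\cdot(y\cdot z).
\end{equation}
The solution is then given by $r(x,x\cdot y)=(y,y\cdot x)$.

(2) An indecomposable square-free solution has only one element.
\end{fact}

The Yang-Baxter monoid $S=S(X,r)$ has generators $X$ and relations $x(x\cdot y)=y(y\cdot x)$, and $\cA=\kk S$. We denote the product of $S$ by $\circ$. The next fact is the $I$-structure of $S$.

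\begin{fact}[\cite{GIVB}, see also \cite{ESS,Deh}]\label{fact:I}
The set $S$ can be identified with the free abelian monoid $(\N_0^X,+)$ on $X$, identically on $X$, so that
\begin{equation}\label{eq:I}
a\circ b=a+\lambda_a(b).
\end{equation}
Here $a\mapsto\lambda_a$ is a homomorphism $(S,\circ)\to\Sym(X)$ extending $x\mapsto\lambda_x$, and permutations of $X$ act on $\Z^X$ additively.
\end{fact}

\begin{convention}
We always make this identification. The length $|a|$ is the sum of the coordinates of $a$, and $S_d$ is the set of elements of length $d$. For $F\subseteq X$ put $S(F)=\{a\in S\mid\supp a\subseteq F\}$ and $S_d(F)=S_d\cap S(F)$. We say that $u$ \emph{divides} $s$ if $s-u\in\N_0^X$. By \eqref{eq:I} this means that $s=u\circ s'$ for some $s'$, and then $s'=\lambda_u^{-1}(s-u)$.

We call $\cA^{(d)}$ \emph{monomially PBW} if some enumeration of $S_d$ is a set of PBW generators. For these generators the normal words are the lexicographically least representatives of elements of $S$, so the property does not depend on $\kk$.
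\end{convention}

We shall need a standard property of the kernel of $\lambda$.

\begin{lem}\label{lem:ker}
If $p\in S$ and $\lambda_p=\id$, then $\lambda_{a+p}=\lambda_a$ and $\lambda_{\lambda_a(p)}=\id$ for all $a\in S$.
\end{lem}
\begin{proof}
Apply $\lambda$ to $p\circ a=a+p=a\circ\lambda_a^{-1}(p)$. This gives the first claim and shows that the kernel is stable under $\lambda_a^{-1}$. Since $\lambda_a$ has finite order, the second claim follows.
\end{proof}

\section{The syzygies of the Veronese morphism}\label{sec:syz}

\subsection{Stable sets of monomials}
Call a nonempty set $Y\subseteq S_d$ \emph{stable} if $\lambda_u(Y)=Y$ for all $u\in Y$. The operation $u\cdot v=\lambda_u^{-1}(v)$ on $Y$ satisfies \eqref{eq:cycle}, because $(u\cdot v)\cdot(u\cdot w)=\lambda_{u+v}^{-1}(w)$. So it defines a solution $(Y,r_Y)$, with Yang-Baxter algebra $\cA_Y$.

For $Y=S_d$ this is the $d$-Veronese solution of \cite{GI22}. Indeed, the left action of $S$ on itself used there satisfies ${}^ax=\lambda_a(x)$ for $x\in X$, as well as ${}^a(u\circ v)={}^au\circ{}^{a^u}v$ and ${}^au\circ a^u=a\circ u$. These rules and \eqref{eq:I} give ${}^au=\lambda_a(u)$ by induction on $|u|$.

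Let $P=\kk[y_u\mid u\in Y]$ be the commutative polynomial ring, multigraded by $\deg y_u=u$. Let $\varphi:P\to\kk[X]$ send $y_u$ to the commutative monomial $x^u$, and put $R=\varphi(P)$. For $Y=S_d$ this is the classical Veronese map. Fact \ref{fact:I}, applied to $X$ and to $Y$, identifies $\cA$ with $\kk[X]$ and $\cA_Y$ with $P$ as vector spaces.

\subsection{The minimal free resolution}

\begin{thm}\label{thm:syz}
Let $(X,r)$ be a solution, let $Y\subseteq S_d$ be stable, and let $B\subseteq\cA$ be the subalgebra generated by $Y$, with $Y$ in degree one.
\begin{enumerate}
\item The linear map $\varphi$ is also the algebra homomorphism $\cA_Y\to\cA$ extending the inclusion of $Y$. In particular the two homomorphisms have the same kernel, and $B=R$ as vector spaces.
\item The terms of the minimal multigraded free resolution of $R$ over $P$ carry right $\cA_Y$-module structures, given by \eqref{eq:twist}, for which the same complex is a minimal graded free resolution of $B$. Hence, for all $i,j$,
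\[\dim\Tor_i^{\cA_Y}(B,\kk)_j=\dim\Tor_i^P(R,\kk)_j .\]
\end{enumerate}
\end{thm}
\begin{proof}
(1) Identify $S(Y,r_Y)$ with $\N_0^Y$, with product $\alpha\circ\beta=\alpha+\Lambda_\alpha(\beta)$, where $\Lambda_u=\lambda_u|_Y$ for $u\in Y$. Let $\pi:\N_0^Y\to\N_0^X$ be the additive extension of the inclusion, so that $\varphi(y^\alpha)=x^{\pi(\alpha)}$. For $u\in Y$ we have $\pi(u\circ\beta)=u+\lambda_u\pi(\beta)=u\circ\pi(\beta)$. Thus $\pi$ is multiplicative, which proves (1). It follows also that $\Lambda_\alpha=\lambda_{\pi(\alpha)}|_Y$, since both sides are homomorphisms and they agree on $Y$.

(2) Let $H$ be the image of $\pi$. For $a\in H$ the map $\lambda_a$ permutes $Y$, so it acts on $\N_0^Y$. Given a multigraded $P$-module $M=\bigoplus_{a\in H}M_a$, define
\begin{equation}\label{eq:twist}
e*\beta=e\,y^{\lambda_a(\beta)},\qquad e\in M_a,\ \beta\in\N_0^Y .
\end{equation}
The element $e*\beta$ has degree $a+\lambda_a\pi(\beta)=a\circ\pi(\beta)$. Therefore
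\[(e*\beta)*\gamma=e\,y^{\lambda_a(\beta)+\lambda_a\Lambda_\beta(\gamma)}=e*(\beta\circ\gamma),\]
and $M$ becomes a right $\cA_Y$-module $M^\sharp$, graded by placing $M_a$ in degree $|a|/d$.

Every $P$-linear map of multidegree zero is linear for the action \eqref{eq:twist}. If $M=eP$ is free on a generator of degree $a\in H$, then $M^\sharp$ is free on $e$, because $\lambda_a$ permutes $\N_0^Y$. For the same reason $M^\sharp*(\cA_Y)_+=MP_+$ for every $M$, where the subscript $+$ denotes the part of positive degree. Finally $R^\sharp=B$, since $x^a*\beta=x^{a\circ\pi(\beta)}$.

All multidegrees of $R$ lie in $H$. By induction so do those of each term of its minimal resolution. Applying $\sharp$ to this resolution gives an exact complex of free $\cA_Y$-modules which resolves $B$ and is still minimal.
\end{proof}

The construction \eqref{eq:twist} is modelled on Zhang's twisting of graded modules \cite{Zh}. It is not literally a Zhang twist, since the maps $\lambda_a$ do not preserve the multigrading.

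Say that $\cA^{(d)}$ has \emph{property $N_q$} if $\Tor_i^{\cA_Y}(\cA^{(d)},\kk)_j=0$ for $1\leq i\leq q$ and $j\neq i+1$, where $Y=S_d$. Quadratic generation of the kernel of $v_{n,d}$ corresponds to $N_1$.

\begin{cor}
Let $(X,r)$ be any solution of order $n$, and let $d\geq2$.
\begin{enumerate}
\item The minimal free resolution of $\cA^{(d)}$ over $\cA_Y$ has length $\binom{n+d-1}{d}-n$.
\item In characteristic zero $\cA^{(d)}$ has property $N_{d+1}$. If moreover $n,d\geq3$, it does not have property $N_{3d-2}$.
\end{enumerate}
\end{cor}
\begin{proof}
By Theorem \ref{thm:syz} it suffices to know these statements for $R=\kk[X]^{(d)}$. This ring is Cohen-Macaulay of dimension $n$, so (1) is the Auslander-Buchsbaum formula. The two statements in (2) for $R$ are theorems of Bruns, Conca and R\"omer \cite{BCR} and of Ottaviani and Paoletti \cite{OP}, respectively.
\end{proof}

\begin{rmk}
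Let $X=X_1\sqcup X_2$ be the union of two solutions acting trivially on each other. The set $Y=\{x_1+x_2\mid x_i\in X_i\}$ is stable, $(Y,r_Y)$ is the Cartesian product of the two solutions, and $B$ is the Segre product of their algebras. So the Segre morphism of \cite{GI23} has the Betti numbers of the ideal of $2\times2$ minors of a generic $|X_1|\times|X_2|$ matrix.
\end{rmk}

\section{PBW bases of the $d$-Veronese subalgebra}\label{sec:pbw}

The transfer above concerns one-sided modules. The PBW property concerns a two-sided ideal of the free algebra, and we shall see that it depends on the solution.

\subsection{The $d$-width of a solution}

\begin{defnotation}
Let $d\geq1$. A nonempty set $F\subseteq X$ is \emph{$d$-closed} if $\lambda_u(F)=F$ for all $u\in S_d(F)$. In this case $G_d(F)\subseteq\Sym(F)$ denotes the group generated by the restrictions of these $\lambda_u$. The \emph{$d$-width} $w_d=w_d(X,r)$ is the largest order of a $d$-closed set $F$ on which $G_d(F)$ is transitive.
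\end{defnotation}

The set $X$ is $d$-closed, and so is every nonempty $G_d(F)$-invariant subset of a $d$-closed set $F$. If $F$ is $d$-closed, then splitting off divisors of length $d$ shows that $S^{(d)}(F)=\bigcup_{m\geq0}S_{md}(F)$ is the submonoid of $(S,\circ)$ generated by $S_d(F)$. The $1$-closed sets are the subsolutions, so $w_1$ is the largest order of an indecomposable subsolution.

\begin{lem}\label{lem:width}
One has $w_d\leq w_1\leq n$. If $(X,r)$ is square-free, then $w_d=1$ for all $d$.
\end{lem}
\begin{proof}
Suppose $G_d(F)$ is transitive on $F$, and let $Z$ be a minimal $1$-closed set containing $F$. For $u\in S_d(F)$ we have $\lambda_u|_Z\in G_1(Z)$. So $F$ lies in a single $G_1(Z)$-orbit. This orbit is $1$-closed, hence equal to $Z$, and $|F|\leq|Z|\leq w_1$. The last claim follows from Fact \ref{fact:rump}(2).
\end{proof}

\begin{lem}\label{lem:coset}
Let $F$ be $d$-closed, and let $u,u'\in S_d$ satisfy $\supp(u'-u)\subseteq\lambda_u(F)$. Then $\lambda_u^{-1}\lambda_{u'}$ preserves $F$ and restricts to an element of $G_d(F)$.
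\end{lem}
\begin{proof}
The vector $b=\lambda_u^{-1}(u'-u)\in\Z^F$ has coordinate sum zero. Choose $p\in S^{(d)}(F)$ with $p+b\in\N_0^F$. Replacing $p$ by a positive $\circ$-power, which is divisible by $p$, we may assume that $\lambda_p=\id$. Then $p+b\in S^{(d)}(F)$ and $u\circ(p+b)=u'+\lambda_u(p)$. Lemma \ref{lem:ker} gives $\lambda_u\lambda_{p+b}=\lambda_{u'}$.
\end{proof}

\subsection{An enumeration of the monomials of length $d$}
In this subsection we assume $w_d\leq d$. Then every $d$-closed set $F$ with $|F|>d$ can be written as $F=F_1\sqcup F_2$, with both parts nonempty and $G_d(F)$-invariant. Starting from $X$, we make such splittings until all parts have at most $d$ elements. The sets which occur in the process are called \emph{nodes}, and the terminal ones \emph{blocks}. The blocks are ordered so that at each splitting those in $F_1$ precede those in $F_2$. If $d\geq n$, then $X$ is the only block.

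A subset $U$ of a node $F$ is \emph{final} if, whenever it meets a block, it contains all later blocks of $F$.

We need the next lemma only for $F=X$ and $\rho=0$. The general form is required for the induction.

\begin{lem}\label{lem:order}
Let $F$ be a node, let $\rho\in S$ with $|\rho|<d$, and let $F'\subseteq X$ be nonempty and disjoint from $\supp\rho$. Put $E=\rho+S_{d-|\rho|}(F')$, and assume that $\lambda_u(F)=F'$ for all $u\in E$. Then $E$ has a total order with the following properties.
\begin{enumerate}
\item[(a)] For every $u\in E$ there is a final set $U(u)\subseteq F$ such that, for $s\in S(F)$, the least element of $E$ dividing $u\circ s$ is $u$ if and only if $\supp s\subseteq U(u)$.
\item[(b)] Suppose $\rho=0$ and $F'=F$. Let $s\in S(F)$, $|s|\geq d$, and let $C$ be the first block meeting $\supp s$. Then the support of the least element of $E$ dividing $s$ contains $C\cap\supp s$.
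\end{enumerate}
\end{lem}
\begin{proof}
We use induction on $|F|$.

\emph{Case 1. $F$ is a block.} Order the pairs $(x,j)$, where $x\in F'$ and $j\geq1$, first by $j$ and then by a fixed enumeration of $F'$. The \emph{diagram} of $t\in S(F')$ is $D(t)=\{(x,j)\mid 1\leq j\leq t_x\}$. Order the elements $\rho+t\in E$ by listing their diagrams $D(t)$ increasingly and comparing the lists lexicographically.

An initial segment of a diagram is again a diagram. Hence, for $t'\in S(F')$ with $|t'|\geq d-|\rho|$, the least element of $E$ dividing $\rho+t'$ is given by the first $d-|\rho|$ pairs of $D(t')$. For $u=\rho+t$ we have $u\circ s=\rho+t+\lambda_u(s)$. So (a) holds with
\[U(u)=\lambda_u^{-1}\{x\in F'\mid (x,t_x+1)>\max D(t)\},\]
which is final because there is only one block. In (b), the pairs $(x,1)$ with $x\in\supp s$ come first in $D(s)$, and there are at most $|F|\leq d$ of them. So all of them are selected.

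\emph{Case 2. $F=F_1\sqcup F_2$ is one of the chosen splittings.} By Lemma \ref{lem:coset} the sets $F_i'=\lambda_u(F_i)$ do not depend on $u\in E$. Partition $E$ into the class $E_*=\rho+S_{d-|\rho|}(F_1')$ and the classes
\[E_t=\rho+t+S_{d-|\rho|-|t|}(F_2'),\qquad t\in S(F_1'),\quad |t|<d-|\rho|.\]
The induction hypothesis applies to $E_*$ with the data $(F_1,\rho,F_1')$, and to $E_t$ with the data $(F_2,\rho+t,F_2')$. It gives an order on each class, and final sets $U_1(u)\subseteq F_1$, respectively $U_2(u)\subseteq F_2$. Put $E_*$ first, followed by the classes $E_t$ in order of decreasing $|t|$, with ties between classes broken arbitrarily. For $s\in S(F)$ write $s=s_1+s_2$, where $s_i\in S(F_i)$.

Let $u\in E_*$. All smaller elements lie in $E_*$, and an element of $E_*$ divides $u\circ s$ if and only if it divides $u\circ s_1$. So (a) holds with $U(u)=U_1(u)\cup F_2$.

Let $u\in E_t$. If $s_1\neq0$, replace one summand of $u$ lying in $F_2'$ by an element of $\supp\lambda_u(s_1)$. This gives a divisor of $u\circ s$ in an earlier class. If $s_1=0$, every divisor of $u\circ s$ in $E$ lies in a class $E_{t'}$ with $t'$ dividing $t$, hence in $E_t$ or in a later class. So (a) holds with $U(u)=U_2(u)$. In both cases $U(u)$ is final in $F$.

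In the situation of (b) we have $F_i'=F_i$. If $|s_1|\geq d$, the least divisor of $s$ is the least element of $E_*$ dividing $s_1$, and we apply (b) for $F_1$. If $0<|s_1|<d$, the least divisor lies in $E_{s_1}$, so its support contains $\supp s_1$. If $s_1=0$, all divisors lie in $E_0$, and we apply (b) for $F_2$.
\end{proof}

\subsection{The quadratic Gr\"obner basis}
Given an order on $S_d$ and $s\in S$ with $|s|\geq d$, let $\mu(s)$ be the least element of $S_d$ dividing $s$. By cancellation, a word $u_1\cdots u_m$ in the letters $S_d$ is normal if and only if
\begin{equation}\label{eq:greedy}
u_1=\mu(u_1\circ\dots\circ u_m)\quad\text{and}\quad u_2\cdots u_m\text{ is normal}.
\end{equation}

\begin{thm}\label{thm:pbw}
Let $(X,r)$ be a solution of order $n$. If $w_d(X,r)\leq d$, then $\cA^{(d)}$ is monomially PBW. In particular this holds whenever no indecomposable subsolution has more than $d$ elements, and so for all $d\geq n$.
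\end{thm}
\begin{proof}
Order $S_d$ by Lemma \ref{lem:order}, with $F=F'=X$ and $\rho=0$. Let $u_1\cdots u_m$, $m\geq3$, be a word whose subwords of length two are normal. By induction $u_2\cdots u_m$ is normal. So $u_2=\mu(s)$, where $s=u_2\circ\dots\circ u_m$.

Since $u_1u_2$ is normal, (a) gives $\supp u_2\subseteq U(u_1)$. Let $C$ be the first block meeting $\supp s$. By (b),
\[\emptyset\neq C\cap\supp s\subseteq\supp u_2\subseteq U(u_1).\]
As $U(u_1)$ is final, it also contains all blocks after $C$, and hence all of $\supp s$. Now (a) gives $u_1=\mu(u_1\circ s)$, and the word is normal by \eqref{eq:greedy}. The last sentence of the theorem follows from Lemma \ref{lem:width}.
\end{proof}

The reduced Gr\"obner basis is explicit. It consists of the binomials
\[uv-u'v',\qquad u,v\in S_d,\quad u'=\mu(u\circ v)\neq u,\quad v'=\lambda_{u'}^{-1}(u\circ v-u').\]
For $d\geq n$ one finds $\mu(s)$ by reading the diagram of $s$ row by row and keeping the first $d$ entries. The rows correspond to the factors of the Garside normal form of $s$, see \cite{Ch,Deh}.

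\section{The bound $d\geq n$ is optimal}\label{sec:sharp}

\subsection{A necessary condition for the PBW property}

\begin{dfn}
Let $Q$ be a connected graded domain generated by $Q_1\neq0$, and let $\tau$ be a graded automorphism of $Q$. We say that $\cA^{(d)}$ \emph{covers} $(Q,\tau)$ if there is a surjective linear map $\cA_d\to Q_d$, $a\mapsto\bar a$, such that for every $m$ the rule
\begin{equation}\label{eq:cover}
a_1a_2\cdots a_m\longmapsto\bar a_1\,\tau(\bar a_2)\cdots\tau^{m-1}(\bar a_m)
\end{equation}
defines a linear map $\cA_{md}\to Q_{md}$.
\end{dfn}

The next lemma allows arbitrary linear generators. Its last step is Ufnarovskii's observation \cite{U} that two intersecting cycles in the graph of normal words force exponential growth.

\begin{lem}\label{lem:loop}
Suppose $\cA^{(d)}$ has PBW generators $z_1<\dots<z_N$ and covers $(Q,\tau)$. Let $z$ be the least generator with $\bar z\neq0$, and put $f=\bar z$. Let $M$ be a graded right $Q$-module on which some element of $Q_1$ acts injectively. If $f$ annihilates a nonzero element of $M_0$, then $\tau^m(f)$ annihilates a nonzero element of $M_{md}$ for every $m\geq1$.
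\end{lem}
\begin{proof}
Let $0\neq e_0\in M_0$ with $e_0f=0$. Recursively let $v_i$ be the least generator for which
\[e_i:=e_{i-1}\tau^{i-1}(\bar v_i)\neq0 .\]
It exists, because the elements $\tau^{i-1}(\bar z_j)$ span $Q_d$ and $e_{i-1}Q_d\neq0$. Note that $v_1\neq z$. The map \eqref{eq:cover}, followed by the action on $e_0$, kills every word of length $i$ smaller than $v_1\cdots v_i$, but not this word. So $v_1\cdots v_i$ is normal for all $i$.

Next let $v$ be a generator such that $zv$ is not normal. Applying \eqref{eq:cover} we find that $f\tau(\bar v)$ is a linear combination of the elements $f\tau(\bar v')$ with $v'<v$. As $Q$ is a domain, $\bar v$ is a linear combination of the $\bar v'$ with $v'<v$. This is false for $v=z$. It is also false for $v=v_1$, as one sees by acting on $e_0$. Hence $zz$ and $zv_1$ are normal.

Suppose $\tau^m(f)$ is injective on $M_{md}$. Then $v_{m+1}=z$, so $v_mz$ is normal. The words $z^{m+1}$ and $zv_1\cdots v_m$ are distinct and have the same length, and by the PBW property all concatenations of them are normal. Thus $\dim\cA_{j(m+1)d}\geq2^j$ for all $j$, which contradicts the polynomial growth of $\cA$.
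\end{proof}

\subsection{Permutation solutions}
The \emph{permutation solution} defined by $\sigma\in\Sym(X)$ is given by $r(x,y)=(\sigma(y),\sigma^{-1}(x))$. For this solution $\lambda_a=\sigma^{|a|}$.

\begin{thm}\label{thm:sharp}
Let $n,d\geq1$.
\begin{enumerate}
\item For the permutation solution defined by $\sigma$, the algebra $\cA^{(d)}$ is monomially PBW if and only if every cycle of $\sigma^d$ has length at most $d$.
\item The algebra $\cA^{(d)}$ is monomially PBW for all solutions of order $n$ if and only if $d\geq n$.
\end{enumerate}
\end{thm}
\begin{proof}
(1) Put $\tau=\sigma^d$. The $d$-width is the length of the longest cycle of $\tau$, so the condition is sufficient by Theorem \ref{thm:pbw}.

Conversely, suppose $\cA^{(d)}$ is monomially PBW, and let $F$ be a cycle of $\tau$ with $|F|\geq2$. Let $Q=\kk[F]$ be the commutative polynomial ring. For $s\in S$ put $\bar s=x^s$ if $\supp s\subseteq F$, and $\bar s=0$ otherwise. Since
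\[u_1\circ\dots\circ u_m=u_1+\tau(u_2)+\dots+\tau^{m-1}(u_m)\qquad(u_i\in S_d),\]
the algebra $\cA^{(d)}$ covers $(Q,\tau)$. The element $f$ of Lemma \ref{lem:loop} is a monomial of degree $d$. Let $x\in F$ divide $f$, and apply the lemma to the domain $M=Q/(x)$. We find that $x$ divides $\tau^m(f)$ for all $m\geq1$. So every variable of $F$ divides $f$, and $|F|\leq d$.

(2) For $d\geq n$ use Theorem \ref{thm:pbw}. For $d<n$ let $\sigma\in\Sym(X)$ be a cycle of length $d+1$. Then $\sigma^d=\sigma^{-1}$ violates the condition in (1).
\end{proof}

\section{Arbitrary linear generators}\label{sec:linear}

Over $\mathbb C$, diagonalising $\sigma$ turns the algebra of a permutation solution into a quantum polynomial ring, all of whose Veronese subalgebras are PBW. So the examples just given do not answer Problem \ref{problems}(3). We now construct examples which no change of generators can repair.

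\begin{thm}\label{thm:linear}
For every $D\geq1$ there is a solution $(X,r)$ such that, for every field $\kk$ and every $1\leq d\leq D$, no ordered basis of $\cA_d$ is a set of PBW generators of $\cA(\kk,X,r)^{(d)}$.
\end{thm}

\subsection{The solution and a quotient of its algebra}
Fix a prime $p>10^D$. For $i\in\Z/p$ let $\langle i\rangle$ be its integer representative in $(-p/2,p/2)$. Choose a set $\Pi$ of $2(p-1)$ primes, all greater than $Dp$, and a two-to-one map $\Pi\to(\Z/p)^\times$, $l\mapsto g_l$. Put
\[\Gamma=\bigoplus_{l\in\Pi}\Z/l,\qquad c:\Z/p\to\Gamma,\quad c(i)=(\langle g_li\rangle\bmod l)_{l\in\Pi}.\]
Note that $c(-i)=-c(i)$. On $X=\Z/p\times\Gamma$ define
\[(i,a)\cdot(j,b)=(j-1,\ b+c(i-j)).\]
Left multiplications are bijective. For $x=(i,a)$, $y=(j,b)$ and $z=(h,e)$, both sides of \eqref{eq:cycle} are equal to $(h-2,\,e+c(i-h)+c(j-h))$. So we have a solution. Solutions of this general shape are familiar from the theory of multipermutation level two, see \cite{JP}. What matters here is the choice of $c$.

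PBW generators remain PBW generators after an extension of the field, so we assume that $\kk$ is algebraically closed. For $l\in\Pi$ let $\omega_l$ be a primitive $l$-th root of unity, except that $\omega_l=1$ if $l=\operatorname{char}\kk$. Since $|\Gamma|$ is odd, there is a character $\chi:\Gamma\to\kk^\times$ with $\chi(a)^2=\prod_l\omega_l^{a_l}$. Consider the quantum polynomial ring
\begin{equation}\label{eq:Q}
Q=\kk\langle y_i\mid i\in\Z/p\rangle/(y_iy_j-q_{ij}y_jy_i),\qquad
q_{ij}=\chi(c(j-i))^2=\prod_{l\in\Pi}\omega_l^{\langle g_l(j-i)\rangle}.
\end{equation}
It is a domain, with a basis of ordered monomials $y^\alpha$, and $\sigma(y_i)=y_{i+1}$ defines an automorphism.

Let $Q[\theta;\sigma]$ be the skew polynomial ring in which $\theta y_i=y_{i+1}\theta$. The assignment $(i,a)\mapsto\chi(a)y_i\theta$ extends to a homomorphism $\cA\to Q[\theta;\sigma]$. Indeed, for $x=(i,a)$ and $y=(j,b)$ it sends $x(x\cdot y)$ to $\chi(a+b)\chi(c(i-j))y_iy_j\theta^2$, and by \eqref{eq:Q} this is symmetric in $x$ and $y$. The image of $\cA_d$ is $Q_d\theta^d$. Hence $\cA^{(d)}$ covers $(Q,\tau)$, where $\tau=\sigma^d$.

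\subsection{Proof of Theorem \ref{thm:linear}}
Suppose $\cA^{(d)}$ is PBW for some $d\leq D$, and let $0\neq f\in Q_d$ be the element of Lemma \ref{lem:loop}. For nonempty $F\subseteq\Z/p$ let $f_F$ be the image of $f$ in the domain $Q_F=Q/(y_i\mid i\notin F)$. It consists of the terms of $f$ whose exponents are supported in $F$.

\emph{Step 1. Translation of supports.} If $f_F=0$, then Lemma \ref{lem:loop} with $M=Q_F$ shows that every $\tau^m(f)$ vanishes in $Q_F$. Since $d<p$, the automorphism $\tau$ generates $\langle\sigma\rangle$. So the vanishing of $f_F$ is invariant under translations of $F$. Let $E$ be the support of some exponent of $f$. Then $|E|\leq d$, and $f_{E+j}\neq0$ for every $j\in\Z/p$.

\emph{Step 2. Choice of $F$ and of an edge.} We use Dirichlet's box principle. Divide $(\mathbb R/\Z)^E$ into $10^{|E|}<p$ half-open cubes of side $1/10$. Two of the $p$ points $(gi/p)_{i\in E}$, $g\in\Z/p$, lie in the same cube. Taking their difference, we obtain $g\neq0$ with
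\[\kappa:=\max_{i\in E}|\langle gi\rangle|<p/10 .\]
Choose $j_0$ with $gj_0=2\kappa+1$ in $\Z/p$. Put $F=E\cup(E+j_0)$, and $t_i=\langle gi\rangle$ for $i\in F$. As $4\kappa+1<p/2$, we have $t_i\in[-\kappa,\kappa]$ on $E$, $t_i\in[\kappa+1,3\kappa+1]$ on $E+j_0$, and
\begin{equation}\label{eq:rect}
\langle g(j-i)\rangle=t_j-t_i\qquad(i,j\in F).
\end{equation}
Write $t(\alpha)=\sum_it_i\alpha_i$ for $\alpha\in\Z^F$. By Step 1, $f_F$ has an exponent supported in $E$ and an exponent supported in $E+j_0$, and $t$ takes different values on them. Hence $t$ is not constant on some edge of the Newton polytope of $f_F$, that is, of the convex hull of its exponents. Write the lattice points of this edge as $\alpha_0,\alpha_0+\delta,\dots,\alpha_0+e\delta$. The exponents are nonnegative with coordinate sum $d$, so
\begin{equation}\label{eq:edge}
1\leq e\leq d,\qquad 0<|t(\delta)|<dp .
\end{equation}

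\emph{Step 3. A family of modules.} Of the two primes $l\in\Pi$ with $g_l=g$, choose one different from $\operatorname{char}\kk$. Put $\omega=\omega_l$, and let $L$ be the product of all other primes in $\Pi$. By \eqref{eq:Q} and \eqref{eq:rect},
\[q_{ij}=\omega^{t_j-t_i}q'_{ij},\qquad (q'_{ij})^L=1\qquad(i,j\in F).\]
There are square matrices $U_i$, $i\in F$, with $U_iU_j=q'_{ij}U_jU_i$ and $U_i^L=1$. Indeed, the algebra defined by these relations has dimension $L^{|F|}$, and we may take its regular representation. Let $W$ be the space of row vectors on which the matrices act.

For $\xi\in(\kk^\times)^F$ define $M(\xi)=\bigoplus_{m\geq0}M_m$ by $M_m=W$. Let $y_i$ act from $M_m$ to $M_{m+1}$ by $\xi_i\omega^{mt_i}U_i$ if $i\in F$, and by zero otherwise. For $i,j\in F$ the product $y_iy_j$ acts on $M_m$ by $\xi_i\xi_j\omega^{m(t_i+t_j)}\omega^{t_j}U_iU_j$. So the relations \eqref{eq:Q} hold, and $M(\xi)$ is a graded right $Q$-module on which each $y_i$, $i\in F$, acts injectively.

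The element $f$ acts on $M_0$ by a matrix
\[\Phi(\xi)=\sum_\alpha b_\alpha\xi^\alpha U^\alpha,\]
where $\alpha$ runs over the exponents of $f_F$, the $b_\alpha$ are nonzero scalars independent of $\xi$, and $U^\alpha$ is the ordered product. On $M_{pd}$ it acts by $\Phi(\eta\xi)$, where $\eta=(\omega^{pdt_i})_{i\in F}$. Put $\Delta=\det\Phi$. Since $\tau^p=\id$, Lemma \ref{lem:loop} shows that $\Delta(\xi)=0$ implies $\Delta(\eta\xi)=0$. By the Nullstellensatz,
\begin{equation}\label{eq:div}
\Delta(\xi)\text{ divides a power of }\Delta(\eta\xi)\text{ in }\kk[\xi_i^{\pm1}\mid i\in F].
\end{equation}

\emph{Step 4. Restriction to the edge.} Choose a linear form on $\Z^F$ whose minimum on the Newton polytope of $f_F$ is attained exactly on the edge of Step 2. The \emph{initial form} of a Laurent polynomial is the sum of its terms of least weight for this linear form. Taking initial forms is multiplicative.

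Put $V=U^\delta$. Each $U^{\alpha_0+j\delta}$ is a nonzero scalar multiple of $U^{\alpha_0}V^j$. So the part of $\Phi$ of least weight is $\xi^{\alpha_0}U^{\alpha_0}h(\xi^\delta V)$, where $h$ is a polynomial of degree $e$ with $h(0)\neq0$. Its determinant is a unit of the Laurent ring times $H(\xi^\delta)$, where
\[H(T)=\prod_\nu h(\nu T)\]
and $\nu$ runs over the eigenvalues of $V$, with multiplicities. This determinant is nonzero, so it is the initial form of $\Delta$. By \eqref{eq:div}, $H(\xi^\delta)$ divides a power of $H(\eta^\delta\xi^\delta)$. The function $\xi^\delta$ takes every value in $\kk^\times$. Therefore the nonempty set $Z\subseteq\kk^\times$ of roots of $H$ is stable under multiplication by $\eta^\delta=\omega^{pd\,t(\delta)}$. Since $l>Dp$ is prime, \eqref{eq:edge} shows that $\eta^\delta$ has order $l$.

As $l\nmid L$, it follows that the set $\{\zeta^L\mid\zeta\in Z\}$ has at least $l>d$ elements. On the other hand $V^L$ is a scalar matrix, so $\nu^L$ does not depend on $\nu$. Every $\zeta\in Z$ is a root of $h$ divided by some $\nu$, so the same set has at most $e\leq d$ elements. This contradiction proves the theorem. \qed

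\section{Examples}\label{sec:ex}

\begin{ex}
Let $\cA=\kk\langle x_1,x_2\rangle/(x_1^2-x_2^2)$ be the algebra of the permutation solution defined by a transposition. Its second Veronese subalgebra was computed in \cite[Example 7.2]{GI22}. By Theorem \ref{thm:sharp}, $\cA^{(d)}$ is monomially PBW exactly when $d\geq2$. For $d=3$ our enumeration is
\[u_1=x_1^3<u_2=x_1^2x_2<u_3=x_1x_2x_1<u_4=x_2x_1x_2,\]
with additive coordinates $(2,1),(1,2),(3,0),(0,3)$. The normal words of length two are $u_1u_j$ for $1\leq j\leq4$, together with $u_2u_3$, $u_3u_4$ and $u_4u_3$. They produce $3m+1=\dim\cA_{3m}$ words of length $m$. Theorem \ref{thm:syz} gives the resolution of the twisted cubic:
\[0\to\cA_Y(-3)^2\to\cA_Y(-2)^3\to\cA_Y\to\cA^{(3)}\to0 .\]
\end{ex}

The condition $w_d\leq d$ is necessary as well as sufficient for permutation solutions, by Theorem \ref{thm:sharp}, and for $d=1$, by \cite[Theorem 3.8]{GI22} and Lemma \ref{lem:width}. The next example shows that it is not necessary in general.

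\begin{ex}
Let $\epsilon\in\mathbb F_4\setminus\mathbb F_2$. On $X=\mathbb F_4^2$ put $x\cdot y=\epsilon x^2+y^2$, with squares taken coordinatewise. Then $(x\cdot y)\cdot(x\cdot z)=z+\epsilon(x+y)$, so this is a solution of order $16$. Write $[x]$ for $x$ regarded as an element of $S$. The same formula shows that $\lambda_{[x]+[y]}$ is the translation by $\epsilon(x+y)$. In particular $\lambda_{2a}=\id$ for all $a\in S$. Take $d=10$. By Lemma \ref{lem:ker} the elements $9[0]+[y]$ give all translations, so $w_{10}=16>10$. We claim that $\cA^{(10)}$ is nevertheless monomially PBW.

Enumerate $X$, and put $h(s)=\lfloor s/2\rfloor$, coordinatewise. Order $S_{10}$ by decreasing $|h(u)|$. Order the elements $2a$, $a\in S_5$, among themselves by comparing the sorted lists of summands of $a$ lexicographically, and break all other ties arbitrarily. If $|h(s)|\geq5$, then $\mu(s)$ is twice the sum of the first five summands of $h(s)$. Otherwise $h(\mu(s))=h(s)$.

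For $u=2a$ we have $h(u\circ s)=a+h(s)$. So $\mu(u\circ s)=u$ if and only if no summand of $h(s)$ precedes the last summand of $a$. This condition holds for $s$ if and only if it holds for $\mu(s)$. For $u\notin2S$, normality of $uv$ forces $h(u\circ v)=h(u)$, and hence $h(v)=0$. Normality of $vw$ would then force $h(v\circ w)=0$, which is impossible because $20>16$. So a word of length at least three whose subwords of length two are normal begins with a letter in $2S$. The claim follows from \eqref{eq:greedy} by induction.
\end{ex}

Finally, Theorem \ref{thm:pbw} fails without involutivity, however large $d$ is.

\begin{ex}
Let $X=\{x_i\mid i\in\Z/4\}$ and $r(x_i,x_j)=(x_j,x_{2j-i})$. This is the bijective nondegenerate braided set of the dihedral quandle of order four. Let $M$ be its monoid, with relations $x_ix_j=x_jx_{2j-i}$. We claim that there is no $d\geq1$ for which an enumeration of $M_d$ is a set of PBW generators of $(\kk M)^{(d)}$.

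The relations preserve the number of letters with even index. The submonoid $O$ generated by $x_1,x_3$ is free abelian. Each $x_j^2$ is central, and $x_1x_i=x_ix_3$ for even $i$. Hence $sx_1^2=sx_3^2$ whenever $s\in M$ involves an even letter.

Suppose such an enumeration exists, and let $u$ be its least element. Using the automorphism $x_i\mapsto x_{i+1}$, we may assume that $u$ involves an even letter. Let $v$ be the least element of $O_d$. The word $uv$ is normal, since $uv=uv'$ implies $v'\in O_d$. Each word $vw$ with $w\in O_d$ is normal, since all its factorisations lie in the cancellative monoid $O$. Let $ab$ and $a'b'$ be the normal words representing the distinct elements $x_1^{2d}$ and $x_3^2x_1^{2d-2}$ of $O$. By the PBW property, $uvab$ and $uva'b'$ are distinct normal words. But they have the same value in $M$, a contradiction.
\end{ex}

\begin{rmk}
Two questions remain open. We have no structural criterion deciding, for every individual solution and every $1<d<w_d$, whether $\cA^{(d)}$ is monomially PBW. Also, let $d_0(n)$ be the least integer such that $\cA^{(d)}$ is PBW, with arbitrary linear generators over a fixed field, for all solutions of order $n$ and all $d\geq d_0(n)$. Theorems \ref{thm:pbw} and \ref{thm:linear} show that $d_0(n)\leq n$ and that $d_0$ is unbounded. We do not determine its order of growth.
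\end{rmk}

\end{document}
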